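\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lw}{\mathfrak{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the precession of a rigid body with a nearly spherical cavity filled with an incompressible fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
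\maketitle

\begin{abstract}
This paper deals with a spinning oblate shell, subject to a torque of size $\delta$, whose cavity is a smooth deformation of size $\eps$ of a ball and is filled with an incompressible fluid.
When the fluid slips on the wall, we prove that all weak solutions of the Euler or Navier--Stokes equations which start close to rigid rotations follow the Poincar\'e--Hough equations. This holds for every dynamically symmetric shape and almost every ratio of the spins of the fluid and of the shell, and for every ratio if the cavity is of revolution.
For cavities of revolution with nonzero flattening we then establish the quasi-rigidity asserted by Kelvin in 1876: shell and fluid precess as a single solid if and only if $\delta\ll\eps$. With the no-slip condition they do so, uniformly in the viscosity, as soon as $\delta\ll\eps^{3/2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

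We study a rigid shell which turns about a fixed point and contains a fluid, when the cavity is almost a ball and the shell spins much faster than it precesses.
Let $B$ be the unit ball of $\R^3$, $\Sp$ its boundary and $e$ the third vector of the canonical basis. In the frame of the shell the cavity is
$$
\F_0^\eps:=\{ry:\ y\in\Sp,\ 0\leq r<1+\eps h(y)\},
$$
where $h\in C^\infty(\Sp)$ is fixed and $\eps>0$ is small. The position of the shell is a rotation $R(t)$, and we write
$$
\F(t):=R(t)\F_0^\eps,\qquad k(t):=R(t)e
$$
for the fluid domain and the figure axis. The system is the following.

\medskip\noindent\textbf{Fluid equations:}
\begin{equation}\label{fluid}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \div u=0\qquad\text{in }\F(t).
\end{equation}
\textbf{Solid equations:}
\begin{equation}\label{solid}
(\J\omega)'=-\int_{\partial\F(t)}x\times\Sigma n\,dS+\delta\,\T(\delta t,k),\qquad R'x=\omega\times Rx .
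\end{equation}
\textbf{Boundary conditions:} on $\partial\F(t)$, one of
\begin{align}
&(u-\omega\times x)\cdot n=0,\quad (\Sigma n)\times n=0 &&(\nu\geq0),\label{slip}\\
&u=\omega\times x &&(\nu>0).\label{noslip}
\end{align}
Here $u$ and $p$ are the velocity and pressure of the fluid, whose density is $1$, $\Sigma=2\nu Du-p\Id$ is its stress, $Du$ is the symmetric part of $\nabla u$, and $n$ is the outer normal. The vector $\omega$ is the angular velocity of the shell, $\J$ its inertia tensor and $\delta\T$ the external torque. A perfect fluid corresponds to \eqref{slip} with $\nu=0$. Integrals in $x$ and the $L^2$ norm $\|\cdot\|$ are taken over $\F(t)$ unless otherwise stated.

We work with weak solutions. For $C^1$ functions $\varphi(t,x)$ and $\zeta(t)$ with values in $\R^3$, set
\begin{multline*}
\Lw_t(\varphi,\zeta):=\Big[\int u\cdot\varphi+\J\omega\cdot\zeta\Big]_0^t\\
-\int_0^t\Big(\int u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)-2\nu\int Du:D\varphi+\J\omega\cdot\zeta'+\delta\T\cdot\zeta\Big).
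\end{multline*}
The pair $(\varphi,\zeta)$ is \emph{admissible} if $\div\varphi=0$ and if $\varphi-\zeta\times x$ is tangent to $\partial\F(t)$ in case \eqref{slip}, or vanishes there in case \eqref{noslip}. A \emph{weak solution} on a time interval starting at $0$ is a triple $(u,\omega,R)$ with the following properties.
\begin{itemize}
\item $\omega$ is continuous and $R'x=\omega\times Rx$.
\item The relative velocity $v:=u-\omega\times x$ is divergence free, tangent to the wall, and weakly continuous in time with values in $L^2$ in the frame of the shell. If $\nu>0$ it is locally $L^2$ in time with values in $H^1$, and in $H^1_0$ in case \eqref{noslip}.
\item $\Lw_t(\varphi,\zeta)=0$ for all $t$ and all admissible pairs.
\item The energy $E:=\frac12\|u\|^2+\frac12\J\omega\cdot\omega$ satisfies, for all $t$,
\begin{equation}\label{energy}
E(t)+2\nu\int_0^t\|Du\|^2\leq E(0)+\delta\int_0^t\T\cdot\omega .
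\end{equation}
\end{itemize}
For $\nu>0$ these are the Leray--Hopf solutions given by the Galerkin method (see \cite{GMZ} for the no-slip problem without torque). For $\nu=0$ the class contains the classical solutions as long as they exist. Our statements concern every weak solution, and use neither existence nor uniqueness. Let us now specify the data.

\medskip\noindent\textbf{Inertia of the shell.}
The shell is a symmetric oblate top:
$$\J=A\Id+(C-A)\,k\otimes k,\qquad 0<A<C .$$

\noindent\textbf{Shape of the cavity.}
We assume that the component of degree $2$ in the expansion of $h$ in spherical harmonics is
\begin{equation}\label{flat}
-\tfrac23\,\kappa\,P_2(y\cdot e),\qquad\kappa\in\R,
\end{equation}
where $P_l$ is the Legendre polynomial. This means that the cavity is dynamically symmetric to first order in $\eps$. The other components of $h$ are arbitrary. We call $\eps\kappa$ the flattening, and we say that $h$ is \emph{zonal} when it depends only on $y\cdot e$. The moment of inertia of $B$ is $I:=8\pi/15$.

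\medskip\noindent\textbf{External torque.}
The function $\T:[0,\infty)\times\Sp\to\R^3$ is smooth, bounded together with its first derivatives, and $\T(\tau,k)\cdot k=0$. Gravity acting on a top and the tidal torque on a symmetric planet are of this form.

\medskip\noindent\textbf{Scales.}
Time is normalized so that the spin of the shell is close to $1$. Thus $\nu$ is the Ekman number, and $\delta\in[0,1]$ measures the ratio of the precession rate to the spin. We put $\eta:=\eps+\delta$.

\medskip
The reduced model describes the shell by its axis $s(t)\in\Sp$ and the fluid by a rotation vector $f(t)\in\R^3$:
\begin{equation}\label{PH}
Cs'=\delta\T(\delta t,s)+\eps\kappa I\,(s\cdot f)\,s\times f,\qquad f'=-\eps\kappa\,(s\cdot f)\,s\times f .
\end{equation}
These are the Poincar\'e--Hough equations in the gyroscopic approximation. They preserve $|s|=1$ and the spin ratio $\varrho:=|f|$. We measure the distance to this model by
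$$
\D(t):=\|u-f\times x\|+|\omega-s|+|k-s| .
$$

\begin{Theorem}\label{ThPH}
There is a set $\mathcal A\subset(0,\infty)$ of full measure with the following property. Let $h$ satisfy \eqref{flat}, let $\varrho>0$, and assume that $h$ is zonal or that $\varrho\in\mathcal A$. There exist $K,\eps_0>0$ such that, for $\eps\leq\eps_0$ and $\delta,\nu\in[0,1]$, every weak solution of \eqref{fluid}--\eqref{slip} and every solution of \eqref{PH} with $|s|=1$ and $|f|=\varrho$ satisfy
\begin{equation}\label{main}
\D(t)\leq K\big(\D(0)+\eta+\sqrt{\nu\eta}\big)\exp\Big(K\int_0^t(\delta+\eps|f-s|)\Big).
\end{equation}
\end{Theorem}

The model is therefore valid on times of order $1/\eta$, during which $s$ and $f$ move by an amount of order $1$. When $\delta\ll\eps$, a precession period is much longer than this. To describe that time scale, let $k_*$ solve the precession equation of the solid obtained by freezing the fluid,
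\begin{equation}\label{rigid}
(C+I)\frac{dk_*}{d\tau}=\T(\tau,k_*),\qquad k_*(0)=k(0),
\end{equation}
and set
$$
\D_*(t):=\|u-k_*(\delta t)\times x\|+|\omega-k_*(\delta t)|+|k-k_*(\delta t)| .
$$

\begin{Theorem}\label{ThKelvin}
Let $h$ be zonal with $\kappa\neq0$, and let $T>0$. There exist $K,\eps_0>0$ such that the following holds for $\eps\leq\eps_0$, $\delta\in(0,1]$ and every weak solution.
\begin{itemize}
\item[(i)] Under the slip condition \eqref{slip}, for all $\nu\in[0,1]$,
$$
\D_*(t)\leq K\Big(\D_*(0)+\eps+\sqrt{\nu\eps}+\frac\delta\eps\Big),\qquad 0\leq t\leq T/\delta .
$$
\item[(ii)] Under the no-slip condition \eqref{noslip}, for all $\nu>0$,
$$
\D_*(t)^2\leq K\Big(\D_*(0)^2+\eps+\frac\delta{\eps^{3/2}}\Big),\qquad 0\leq t\leq T/\delta .
$$
\item[(iii)] Consider a sequence of weak solutions on $[0,T/\delta]$ with the slip condition and $\nu\in[0,1]$, along which $\eps,\delta,\D_*(0)\to0$, $k(0)=k_0$ is fixed and $\eps/\delta\to\lambda<\infty$. Then $k(\tau/\delta)$ converges uniformly on $[0,T]$ to a $C^1$ curve whose initial velocity is $\T(0,k_0)/C$. In particular this curve is not $k_*$ if $\T(0,k_0)\neq0$.
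\end{itemize}
\end{Theorem}

For a perfect fluid, or a viscous fluid which slips, the condition $\delta\ll\eps$ is thus necessary and sufficient for the system to precess as a solid. The sign of $\kappa$ plays no role. The data are small in $L^2$ only, so nothing prevents the vorticity from being large or the flow from being turbulent.

\begin{Remark}
The results have three restrictions. The constants depend on $C-A$, so we do not cover a shell whose own oblateness tends to zero with $\eps$, as would be needed for a quantitative application to the Earth. Theorem~\ref{ThKelvin} is limited to cavities of revolution, because it takes place at the resonant ratio $\varrho=1$. Finally we do not know whether the exponent $3/2$ in (ii) is optimal. Heuristically, a wall friction quadratic in the slip velocity $\delta/\eps$ dissipates an energy $\delta^2/\eps^3$ during one precession, which suggests the same threshold.
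\end{Remark}

The question goes back to Hopkins \cite{Hopkins}, who tried to deduce the state of the interior of the Earth from its precession. In 1876 Kelvin \cite{Kelvin} asserted that a very slight departure of the cavity from a sphere is enough for a rotating liquid to precess with its shell, an effect which he called quasi-rigidity. Hough \cite{Hough} and Poincar\'e \cite{Poincare} supported this by studying exact ellipsoids, in which the Euler equations have special solutions of uniform vorticity. The resulting differential equations are the standard model for planets and satellites with a liquid core (see for instance \cite{Boue}), and the comparison of $\delta$ with $\eps$ is the criterion applied to the Moon by Goldreich \cite{Goldreich}. However, these special solutions are not available for other shapes, and even in a spheroid they can be unstable and give way to turbulence \cite{Malkus,Kerswell}. The effect of a general small topography has been computed formally, for the linearized equations, by expanding in the inertial modes of the ball; see Wu and Wahr \cite{WuWahr}.

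On the rigorous side, Sobolev \cite{Sobolev} studied the linear stability of a top filled with a perfect fluid. For a viscous fluid, the nonlinear stability of permanent rotations and the limit $t\to\infty$ at fixed parameters are treated in \cite{GMZ,GM}, where the earlier work of Rumyantsev and others is reviewed. These results do not describe the precession. To our knowledge, neither \eqref{PH} nor Kelvin's assertion had been derived from the nonlinear equations for a non-ellipsoidal cavity, or with bounds uniform in the viscosity.

The main obstacle is that the frequencies of the inertial waves fill the interval $[-2,2]$, which contains the frequencies of the forcing. We overcome it by showing that, at these particular frequencies, the forced problem in the ball has no small divisors and only one resonant mode. That mode is the one retained in \eqref{PH}. The nonlinear step is a modulated energy estimate, in the sense of \cite{Brenier}. The combination of such an estimate with a normal form, and the integration by parts in time of its ``weakly gyroscopic'' terms, were used by Glass, Lacave and Sueur \cite{GLS} for a light body in a planar flow, and we use both devices here. The no-slip condition is handled with Kato's boundary layer \cite{Kato}.

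\section{Structure of the proof}

From now on $h$ and $\varrho$ are as in Theorem~\ref{ThPH} and $\eps$ is small. The constants in $\lesssim$ and $O(\cdot)$, and those called $K$ or $c_0$, depend only on $h,A,C,\T,\varrho$, and on $T$ when it is present.

We compare a weak solution with curves which need not solve \eqref{PH} exactly. A \emph{slow pair} is a pair $(s,f)$ of $C^2$ curves with $|s|=1$ and $|f|=\varrho$ such that
\begin{equation}\label{slow}
|s'|+|f'|\lesssim\mu,\quad |s''|\lesssim\eta\mu,\qquad\text{where } b:=f-s,\quad\mu:=\delta+\eps|b| .
\end{equation}
Note that $\mu\lesssim\eta$. The defects of the pair are
$$
\rho_s:=\delta\T(\delta t,s)+\eps\kappa I(s\cdot f)s\times f-Cs',\qquad \rho_f:=f'+\eps\kappa(s\cdot f)s\times f .
$$
We denote by $\J_F(t):=\int(|x|^2\Id-x\otimes x)\,dx$ the inertia tensor of $\F(t)$.

\medskip\noindent\textbf{First step. A normal form.}
We correct the rotation $f\times x$ so that it fits the actual position of the cavity.

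\begin{Proposition}\label{ProNF}
Given a weak solution and a slow pair, there are fields $V$ and $\Pi$ on $\F(t)$, smooth in $x$ and $C^1$ in $t$, with the following properties. The field $W:=V-s\times x$ is divergence free and tangent to the wall. Setting $Z:=V-f\times x$ and $\widetilde W(t,x):=R^TW(t,Rx)$, one has
\begin{equation}\label{sizes}
\|Z\|_{C^1}\lesssim\eps|b|,\qquad\|\widetilde W\|_{C^2}\lesssim|b|,\qquad\|\partial_t\widetilde W\|_{C^2}\lesssim|b|(1+|\omega|)+|b'| .
\end{equation}
Moreover, uniformly in $x$,
\begin{align}
\partial_tV+V\cdot\nabla V+\nabla\Pi&=\rho_f\times x+O(\mu(\eta+\D)),\label{NF1}\\
\delta\T(\delta t,k)+\int x\times\nabla\Pi&=Cs'+\rho_s+\J_Fs\times s+O(\mu(\eta+\D)).\label{NF2}
\end{align}
\end{Proposition}

The remainders carry the factor $\mu$ rather than $\eta$. This is what will allow us to reach times of order $1/\delta$.

\medskip\noindent\textbf{Second step. Modulated energy estimate.}
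The normal form leads to the following inequality.

\begin{Proposition}\label{ProME}
If $|k-s|\leq1$ on $[0,t]$, then
\begin{multline}\label{ME}
c_0\D(t)^2+\nu\int_0^t\|Du\|^2\leq K\big(\D(0)^2+\eta^2\big)+|\Lw_t(V,s)|\\
+\int_0^t\Big(K\mu(\D^2+\eta^2)+K\nu\eps^2|b|^2+\varpi\Big),
\end{multline}
where $c_0>0$ and $\varpi:=\rho_s\cdot(\omega-s)-\int(u-V)\cdot(\rho_f\times x)$.
\end{Proposition}

\noindent\textbf{Third step. Passage to the limit.}
With the slip condition, $(V,s)$ is admissible and Theorem~\ref{ThPH} follows from Gronwall's lemma. For Theorem~\ref{ThKelvin} we show that $|b|\lesssim\delta/\eps$ along \eqref{PH}, so that $\mu\lesssim\delta$. With the no-slip condition, $\Lw_t(V,s)$ does not vanish. We bound it by a boundary layer argument when $\nu$ is small, and we choose another slow pair otherwise.

\section{Basic material}

This section concerns a linear problem in the unit ball. Let $Q_\alpha$ be the rotation of angle $\alpha$ about $e$, and let $y_+:=y_1+iy_2$. A scalar function $g$, or a vector field $z$, has \emph{order} $m$ if $g(Q_\alpha y)=e^{im\alpha}g(y)$, or $z(Q_\alpha y)=e^{im\alpha}Q_\alpha z(y)$. For such a field,
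\begin{equation}\label{order}
(e\times y)\cdot\nabla z+e\times z=imz+2e\times z .
\end{equation}
We denote by $\mathcal H_{l,m}$ the line of spherical harmonics of degree $l$ and order $m$.

\subsection{Forced inertial waves}

For $g\in\mathcal H_{l,m}$ with $l\geq1$, and $\lambda\in\R$, we look for $(z,q)$ of order $m$ and a constant vector $c$ such that
\begin{equation}\label{wave}
i\lambda z+2e\times z+\nabla q=c\times y,\quad\div z=0\ \text{ in }B,\qquad z\cdot y=g\ \text{ on }\Sp .
\end{equation}
A family of solutions is called \emph{tame} if, for each $p$, there are $K_p,N_p$ such that
$$\|z\|_{C^p}+\|q\|_{C^p}\leq K_p\,l^{N_p}\|g\|_{L^2(\Sp)} .$$

Let $\mathcal V_l$ be the space of complex polynomial fields of degree at most $l$ which are divergence free and tangent to $\Sp$. The Leray projector $\mathbb P$ maps polynomial fields of degree at most $l$ into $\mathcal V_l$, because the corresponding Neumann problem has a polynomial solution of degree at most $l+1$. This is the classical setting for the inertial modes of the ball \cite{Greenspan}. The operator $2\mathbb P(e\times\cdot)$ is skew-Hermitian on $\mathcal V_l$, with norm at most $2$. Its spectrum is $i\Lambda_l$, where $\Lambda_l\subset[-2,2]$ is symmetric and has $O(l^3)$ elements.

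\begin{Lemma}\label{LemNR}
For fixed $\gamma>0$, the problems \eqref{wave} with $|\lambda|\lesssim l$ and $\dist(\lambda,\Lambda_l)\geq\gamma l^{-7}$ have tame solutions with $c=0$.
\end{Lemma}

\begin{proof}
Let $H(y):=|y|^lg(y/|y|)/l$. We take $z=\nabla H+w$, where $w\in\mathcal V_l$ solves
$$i\lambda w+2\mathbb P(e\times w)=-2\mathbb P(e\times\nabla H).$$
Then $\|w\|_{L^2}\lesssim l^7\|g\|_{L^2}$, and $w$ has order $m$ by uniqueness. The pressure $q$, taken with zero mean, is a polynomial of degree at most $l+1$. We conclude by the inequalities of Markov and Nikolskii, which give $\|P\|_{C^p(B)}\leq K_p\,l^{2p+3}\|P\|_{L^2(B)}$ for such polynomials.
\end{proof}

We define $\mathcal A$ as the set of $\varrho>0$ for which there is $\gamma>0$ such that
\begin{equation}\label{dioph}
\dist(m-j/\varrho,\Lambda_l)\geq\gamma l^{-7}\qquad\text{for all } l\geq1,\ |m|\leq l,\ 1\leq|j|\leq l .
\end{equation}
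For given $\gamma$, the values of $1/\varrho$ which violate \eqref{dioph} form a set of measure $O(\gamma\sum_l l^{5-7})$. Hence $\mathcal A$ has full measure.

The case $\lambda=m$, which corresponds to flows that are steady in space, is not covered by \eqref{dioph}. It is the heart of the matter.

\begin{Lemma}\label{LemRes}
The problems \eqref{wave} with $\lambda=m\neq0$ have tame solutions, with $c=0$ unless $l=2$ and $|m|=1$.
\end{Lemma}

\begin{proof}
By complex conjugation we may assume $m>0$. If $m\geq3$, then $\dist(m,\Lambda_l)\geq1$ and Lemma~\ref{LemNR} applies.

If $m=2$, it suffices to treat $g=y_+^2P_l''(y_3)$, whose $L^2$ norm is bounded below. Since $e\times(1,i,0)=-i(1,i,0)$, a solution is
$$z=y_+P_l''(y_3)\,(1,i,0),\qquad q=0 .$$

If $m=1$, we treat $g=y_+P_l'(y_3)$, whose norm is also bounded below. We superpose plane waves. Let
$$
\xi(\alpha):=Q_\alpha\big(\tfrac{\sqrt3}2,0,\tfrac12\big),\qquad a(\alpha):=Q_\alpha\big(\tfrac12,i,-\tfrac{\sqrt3}2\big).
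$$
Then $\xi\cdot a=0$ and $ia+2e\times a=-i\sqrt3\,\xi$. Consequently
$$
z_l:=\frac1{2\pi}\int_0^{2\pi}e^{i\alpha}P_l'(\xi\cdot y)\,a\,d\alpha,\qquad
q_l:=\frac{i\sqrt3}{2\pi}\int_0^{2\pi}e^{i\alpha}P_l(\xi\cdot y)\,d\alpha
$$
have order $1$ and solve the two equations of \eqref{wave} in $B$, with $c=0$. Their $C^p$ norms grow polynomially in $l$.

On $\Sp$, the function $(a\cdot y)P_l'(\xi\cdot y)$ is a rotated copy of $g$, hence a spherical harmonic of degree $l$. Therefore $z_l\cdot y\in\mathcal H_{l,1}$, that is, $z_l\cdot y=d_l\,g$ for some number $d_l$. We apply $\partial_1-i\partial_2$ to this identity at $y=e$, and use $2P_l'(1)=l(l+1)$. This gives
$$l(l+1)d_l=\tfrac32P_l'(\tfrac12)-\tfrac34P_l''(\tfrac12).$$
By Legendre's equation and the relation $(1-t^2)P_l'=l(P_{l-1}-tP_l)$,
\begin{equation}\label{dl}
d_l=P_l(\tfrac12)+\frac{P_l'(\frac12)}{2l(l+1)}=\frac{(3l+2)P_l(\frac12)+2P_{l-1}(\frac12)}{3(l+1)} .
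\end{equation}
Lemma~\ref{LemLeg} in the appendix shows that $|d_l|\gtrsim1/l$ for $l\neq2$. For these $l$ we take $(z_l,q_l)/d_l$.

For $l=2$ we take $z=\nabla(\frac32y_+y_3)$. Then $iz+2e\times z$ is a linear field, and is therefore the sum of a field $c\times y$ and a gradient.
\end{proof}

\subsection{The corrector}

For $R\in SO(3)$ we write $h_R(y):=h(R^Ty)$ and $k=Re$. For a function $z$ of $R$ we set $\partial_\theta z:=\frac d{d\theta}z(RQ_\theta)|_{\theta=0}$. This is its derivative along the spin of the shell about $k$.

\begin{Lemma}\label{LemCor}
There are real smooth functions $z,q,r$ of $(R,f,b,y)\in SO(3)\times\varrho\Sp\times\R^3\times\overline B$, linear in $b$, such that $\div z=0$ in $B$, $z\cdot y=(b\times y)\cdot\nabla h_R$ on $\Sp$, and
\begin{gather}
\partial_\theta z+(f\times y)\cdot\nabla z+f\times z+\nabla q=c\times y+r,\label{cor}\\
c:=\kappa\big[(k\cdot f)\,k\times b+((k\times b)\cdot f)\,k\big].\label{defc}
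\end{gather}
The remainder $r$ depends on $R$ only through $k$, and vanishes when $f-b$ is parallel to $k$.
\end{Lemma}

\begin{proof}
Write $h=\sum_{j\in\mathbb Z}h^j$ with $h^j$ of order $j$, and put $g^j:=(b\times y)\cdot\nabla h^j_R$. Then $\partial_\theta g^j=-ijg^j$. Rotations preserve the degree of spherical harmonics, so $g^j$ contains only degrees $l\geq\max(1,|j|)$. Its components decay faster than any power of $l$, and so do those of its derivatives in $R$.

We first let $f=\varrho e$. We solve for each component of $g^j$ in $\mathcal H_{l,m}$, with a solution depending linearly on that component, so that $\partial_\theta z=-ijz$. By \eqref{order}, the left side of \eqref{cor} is then $\varrho(i\lambda z+2e\times z)+\nabla q$, with $\lambda=m-j/\varrho$. There are three cases.
\begin{itemize}
\item If $j\neq0$, which does not occur for zonal $h$, we use \eqref{dioph} and Lemma~\ref{LemNR}.
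\item If $j=0$ and $m\neq0$, we use Lemma~\ref{LemRes}.
\item If $j=m=0$, we take $q=0$ and the harmonic gradient with the given normal component, and we put the left side of \eqref{cor} into $r$.
\end{itemize}
The series converge in $C^\infty$ because the solutions are tame. The solution operators commute with the rotations $Q_\alpha$. Conjugating them by any rotation which takes $e$ to $f/\varrho$ thus defines them for all $f$. They are smooth in $f$, since this rotation can locally be chosen smoothly. Finally we take real parts.

It remains to identify $c$ and $r$, which come from $j=0$ only. Let $\bar g$ be the average of $g^0$ over the rotations about $f$. The part of the solution with boundary data $g^0-\bar g$ satisfies
$$(f\times y)\cdot\nabla z+f\times z+\nabla q=c^\sharp\times y$$
for some vector $c^\sharp$. We multiply by $a\times y$, with $a\in\R^3$, and integrate over $B$. Since
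$$a\times(f\times y)+f\times(a\times y)=\nabla\big[(a\cdot y)(f\cdot y)-(a\cdot f)|y|^2\big],$$
and since the boundary data have zero mean, we find
$$
Ic^\sharp=-\int_\Sp(g^0-\bar g)\,(f\cdot y)\,y\,dS .
$$
Only the component of degree $2$ of $g^0$ contributes to this integral. By \eqref{flat}, it equals $-2\kappa(k\cdot y)((k\times b)\cdot y)$. The formula
$$\int_\Sp y_iy_jy_ly_m\,dS=\frac{4\pi}{15}(\delta_{ij}\delta_{lm}+\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl})$$
shows that the contribution of $g^0$ to $c^\sharp$ is \eqref{defc}. We put the contribution of $\bar g$ into $r$.

Thus $r$ is a linear function of $\bar g$, which depends on $R$ only through $k$. If $f-b$ is parallel to $k$, then $g^0=(f\times y)\cdot\nabla h^0_R$, because $h_R^0$ is invariant under the rotations about $k$. This is a derivative along the circles about $f$, so $\bar g=0$.
\end{proof}

\section{First a priori estimates}

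\subsection{Energy}

From \eqref{energy} we get $E(t)\leq E(0)+K\delta\int_0^t\sqrt E$, hence $\sqrt{E(t)}\leq\sqrt{E(0)}+K\delta t$. It follows that
\begin{equation}\label{crude}
\D(t)\lesssim1+\D(0)+\delta t,
\end{equation}
and likewise for $\D_*$. This bound will only serve to dispose of the cases where the right sides in the theorems are not small.

\subsection{The reduced model}

Every solution of \eqref{PH} is a slow pair with zero defects. Indeed $s\times f=s\times b$ gives the first bound in \eqref{slow}, and differentiating \eqref{PH} gives the second.

\begin{Lemma}\label{LemODE}
Let $\kappa\neq0$ and $\beta:=\delta/\eps$. The solution of \eqref{PH} with $s(0)=f(0)=k(0)$ satisfies
$$
|b(t)|+|s(t)-k_*(\delta t)|\lesssim\beta,\qquad\mu(t)\lesssim\delta\qquad\text{for }t\leq T/\delta .
$$
\end{Lemma}

\begin{proof}
Write $\T=\T(\delta t,s)$ and $\kappa_1:=\kappa(1+I/C)$. We have
$$
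b'=-\eps\kappa_1(s\cdot f)\,s\times b-\frac\delta C\T,\qquad s\cdot f=1-\frac{|b|^2}2 .
$$
In particular $(|b|^2/2)'=-(\delta/C)\,\T\cdot b$. Let $\psi:=(s\times\T)\cdot b$. Since $\T\cdot s=0$, we have $(s\times\T)\cdot(s\times b)=\T\cdot b$. Since moreover $|(s\times\T)'|\lesssim\delta+\eps|b|$ and $|b|\leq2$,
$$
\psi'=-\eps\kappa_1\T\cdot b+O(\delta|b|+\eps|b|^2).
$$
Therefore
$$
\Big(\frac{|b|^2}2-\frac\beta{C\kappa_1}\psi\Big)'=O\big(\delta(\beta^2+|b|^2)\big).
$$
As $|\psi|\lesssim|b|$ and $b(0)=0$, Gronwall's lemma gives $|b|\lesssim\beta$, and so $\mu\lesssim\delta$.

The vector $M:=(Cs+If)/(C+I)$ satisfies $M=s+O(\beta)$ and $(C+I)M'=\delta\T(\delta t,s)$. Comparing with \eqref{rigid}, we obtain $|M(t)-k_*(\delta t)|\lesssim\beta$ by Gronwall's lemma again.
\end{proof}

\subsection{The boundary layer}

In this subsection $V$ is the field of Proposition~\ref{ProNF}, whose proof does not use the next lemma. In case \eqref{noslip} we have $v\in H^1_0$ and $\div v=0$, so that
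\begin{equation}\label{korn}
\|v\|\lesssim\|\nabla v\|=\sqrt2\,\|Du\| .
\end{equation}

\begin{Lemma}\label{LemKato}
Assume \eqref{noslip}, $\max(\nu,\delta)\leq\eps^{3/2}$ and $\D(0)\leq1$. For the pair $(s,f)$ of Lemma~\ref{LemODE} and $t\leq T/\delta$,
$$
|\Lw_t(V,s)|\leq\nu\int_0^t\|Du\|^2+K\big(\eps+\delta\eps^{-3/2}\big).
$$
\end{Lemma}

\begin{proof}
By \eqref{crude}, $\|u\|+|\omega|\lesssim1$. By \eqref{sizes} and Lemma~\ref{LemODE}, $\widetilde W$ and $\partial_t\widetilde W$ are $O(\beta)$ in $C^2$.

We follow Kato \cite{Kato}. A divergence free field $X$ on $B$, tangent to $\Sp$, is near $\Sp$ the curl of
$$\Psi(y)=\int_{1/|y|}^1X(\theta y)\times\theta y\,d\theta,$$
which vanishes on $\Sp$. We transport this construction to $\F_0^\eps$ by the diffeomorphism $\Phi$ of Section~\ref{SecNF}, treating $\Psi$ as a $1$-form. This gives a potential $\widetilde\Psi$ of $\widetilde W$ which vanishes on the wall and depends linearly on $\widetilde W$, with $C^2$ bounds uniform in $\eps$.

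Let $\chi_\sigma$ be a cut-off equal to $1$ near the wall and supported in a layer of thickness $\sigma$. Set $\widetilde Y:=\curl(\chi_\sigma\widetilde\Psi)$ and
$$
Y(t,x):=R\widetilde Y(t,R^Tx),\qquad\dot Y(t,x):=R\,\partial_t\widetilde Y(t,R^Tx).
$$
These fields are divergence free, tangent to the wall and supported in the layer, and $Y=W$ on the wall. Using $\int x\times\curl\Psi=2\int\Psi$ for a potential which vanishes on the boundary, we have
$$
|Y|+|\dot Y|+\sigma|\nabla Y|\lesssim\beta,\qquad\Big|\int x\times\dot Y\Big|\lesssim\beta\sigma^2 .
$$

The pair $(V-Y,s)$ is admissible, so $\Lw_t(V,s)=\Lw_t(Y,0)$. We have $\partial_tY+(\omega\times x)\cdot\nabla Y=\dot Y+\omega\times Y$. The field $\omega\times(\omega\times x)$ is a gradient, hence orthogonal to $Y$. An integration by parts then gives
$$
\int u\cdot(\partial_tY+u\cdot\nabla Y)=\int v\cdot(\dot Y+2\omega\times Y+v\cdot\nabla Y)+\omega\cdot\int x\times\dot Y .
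$$
By Poincar\'e's inequality and \eqref{korn}, the $L^2$ norm of $v$ in the layer is $O(\sigma\|Du\|)$. The integrand in time of $\Lw_t(Y,0)$ is therefore bounded by a constant times
$$
\beta\sigma^{3/2}\|Du\|+\beta\sigma\|Du\|^2+\beta\sigma^2+\nu\beta\sigma^{-1/2}\|Du\| .
$$
We choose $\sigma:=c_1\min(\eps,\sqrt\nu,\nu/\beta)$ with $c_1$ a small constant. Then $\nu/\sigma+\sigma^3/\nu\lesssim\sqrt\eps+\beta$, because $\nu\leq\eps^{3/2}$. By Young's inequality, the integrand is at most
$$
\nu\|Du\|^2+K\big(\beta^2(\sqrt\eps+\beta)+\beta\eps^2\big).
$$
Over a time $T/\delta$, the second term contributes $O(\delta\eps^{-3/2}+\delta^2\eps^{-3}+\eps)$. The terms at times $0$ and $t$ are $O(\beta\sqrt\sigma)=O(\delta\eps^{-1/2})$. Since $\delta\leq\eps^{3/2}$, the lemma follows.
\end{proof}

\section{Normal form. Proof of Proposition~\ref{ProNF}}\label{SecNF}

\subsection{Construction of the approximate velocity}

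Let $\chi$ be a smooth function equal to $0$ on $[0,1/2]$ and to $1$ near $1$. Put
$$\Xi(y):=\chi(|y|)\,h_R(y/|y|)\,y,\qquad\Phi(y):=y+\eps\,\Xi(y).$$
For small $\eps$, $\Phi$ is a diffeomorphism of $\overline B$ onto the closure of $R\F_0^\eps$. The Piola transform $\mathcal P$, defined by $(\mathcal PX)\circ\Phi=(X\cdot\nabla\Phi)/\det\nabla\Phi$, maps divergence free tangent fields to divergence free tangent fields. It satisfies
$$
(\mathcal PX)\circ\Phi=X+\eps\,(X\cdot\nabla\Xi-X\div\Xi)+O(\eps^2).
$$
Let $X_b:=b\times y$ and
$$z^\flat:=\curl(\Xi\times X_b)=X_b\cdot\nabla\Xi-X_b\div\Xi-b\times\Xi .$$
On $\Sp$ we have $z^\flat\cdot y=X_b\cdot\nabla h_R$. With $z$ and $q$ given by Lemma~\ref{LemCor}, the field $z-z^\flat$ is thus divergence free and tangent to $\Sp$. We define
$$
W:=\mathcal P\big(X_b+\eps(z-z^\flat)\big),\qquad V:=s\times x+W,\qquad\Pi:=\tfrac12|f\times x|^2+\eps\,q\circ\Phi^{-1},
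$$
where all functions are evaluated at $(R(t),f(t),b(t))$. Since $Z=W-b\times x$, the expansion of $\mathcal P$ gives
\begin{equation}\label{Zexp}
Z\circ\Phi=\eps z+\eps^2z_2,
\end{equation}
with $z_2$ smooth in $(\eps,R,f,b,y)$ and linear in $b$. The bounds \eqref{sizes} follow.

\subsection{The fluid equation}

Let $U:=f\times x$. Since $U\cdot\nabla U=-\nabla|U|^2/2$,
$$
\partial_tV+V\cdot\nabla V+\nabla\Pi=f'\times x+\partial_tZ+U\cdot\nabla Z+f\times Z+Z\cdot\nabla Z+\eps\nabla(q\circ\Phi^{-1}).
$$
The rotation $R$ moves with angular velocity $\omega$, and $\partial_\theta$ is the derivative corresponding to the angular velocity $k$. As $|\omega-k|\leq\D$, we have
$$
\partial_tz=\partial_\theta z+O(|b|\D+|b||f'|+|b'|).
$$
Moreover $\partial_t\Phi=O(\eps(1+\D))$. From \eqref{Zexp}, \eqref{slow} and $\eps|b|\leq\mu$, we deduce
$$
(\partial_tZ)\circ\Phi=\eps\,\partial_\theta z+O(\mu(\eta+\D)).
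$$
In the other terms, replacing $Z$ by $\eps z$ and $x$ by $y$, and dropping $Z\cdot\nabla Z$, costs $O(\eps^2|b|)=O(\eps\mu)$. By \eqref{cor},
$$
\partial_tV+V\cdot\nabla V+\nabla\Pi=(f'+\eps c)\times x+\eps\,r\circ\Phi^{-1}+O(\mu(\eta+\D)).
$$
Now $c$ and $r$ are smooth in $k$ and linear in $b$. At $k=s$ we have $r=0$, because $f-b=s$, and $c=\kappa(s\cdot f)s\times f$. Replacing $k$ by $s$ in $\eps c$ and $\eps r$ costs $O(\eps|b||k-s|)=O(\mu\D)$. This proves \eqref{NF1}.

\subsection{The solid equation}

On the wall $x\times n=O(\eps)$, so that
$$\eps\int x\times\nabla(q\circ\Phi^{-1})=\eps\int_{\partial\F(t)}(q\circ\Phi^{-1})\,x\times n\,dS=O(\eps^2|b|).$$
A direct computation gives $\int x\times\nabla(|U|^2/2)=\J_Ff\times f$. Next,
$$\J_F=I\Id+\eps\int_\Sp h_R\,(\Id-y\otimes y)\,dS+O(\eps^2),$$
and $\int_\Sp P_2(k\cdot y)\,y\otimes y\,dS=\frac{4\pi}5(k\otimes k-\frac13\Id)$. By \eqref{flat} we obtain
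\begin{equation}\label{JF}
\J_F=I_\eps\Id+\eps\kappa I\,k\otimes k+O(\eps^2),\qquad I_\eps=I+O(\eps).
\end{equation}
Consequently
$$
\J_Ff\times f-\J_Fs\times s=\eps\kappa I\big[(k\cdot f)k\times f-(k\cdot s)k\times s\big]+O(\eps^2|b|).
$$
The bracket equals $(s\cdot f)s\times f$ at $k=s$, and its gradient in $k$ is $O(|b|)$. Finally $\delta\T(\delta t,k)=\delta\T(\delta t,s)+O(\delta\D)$. Adding these relations and using the definition of $\rho_s$, we get \eqref{NF2}. \qed

\section{Modulated energy and passage to the limit}

\subsection{Modulated energy. Proof of Proposition~\ref{ProME}}

Let $w:=u-V$ and
$$
\mathcal E:=\tfrac12\|w\|^2+\tfrac12\J(\omega-s)\cdot(\omega-s)+\tfrac12(C-A)|k\times s|^2 .
$$
When $|k-s|\leq1$, we have $|k\times s|^2\geq\frac34|k-s|^2$. With \eqref{sizes}, this yields
\begin{equation}\label{equiv}
\D^2\lesssim\mathcal E+\eta^2,\qquad\mathcal E\lesssim\D^2+\eta^2 .
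\end{equation}
Since $\J s\cdot s+(C-A)|k\times s|^2=C$, we can also write
$$
\mathcal E=E-\Big(\int u\cdot V+\J\omega\cdot s\Big)+\tfrac12\|V\|^2+\tfrac C2 .
$$
The domain moves with velocity $\omega\times x$, and $v$ is orthogonal to gradients. Hence $\frac d{dt}\frac12\|V\|^2=\int V\cdot(\partial_tV+u\cdot\nabla V)$. Combining this with \eqref{energy} and the definition of $\Lw_t$, we find
\begin{multline}\label{rel}
\mathcal E(t)+2\nu\int_0^t\|Du\|^2\leq\mathcal E(0)-\Lw_t(V,s)\\
+\int_0^t\Big(\delta\T(\delta t,k)\cdot(\omega-s)-\J\omega\cdot s'-\int w\cdot(\partial_tV+u\cdot\nabla V)+2\nu\int Du:DV\Big).
\end{multline}
We now estimate the terms on the right.

\medskip\noindent\textbf{1.} \emph{Quadratic and viscous terms.}
As $DV=DZ=O(\eps|b|)$,
$$
\Big|\int w\cdot(w\cdot\nabla V)\Big|\lesssim\mu\|w\|^2,\qquad2\nu\int Du:DV\leq\nu\|Du\|^2+K\nu\eps^2|b|^2 .
$$

\noindent\textbf{2.} \emph{Use of the normal form.}
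The field $w-(\omega-s)\times x=v-W$ is orthogonal to gradients, so
$$\int w\cdot\nabla\Pi=(\omega-s)\cdot\int x\times\nabla\Pi .$$
By \eqref{NF1} and \eqref{NF2}, the remaining part of the integrand in \eqref{rel} equals
$$
\varpi+\big(Cs'\cdot(\omega-s)-\J\omega\cdot s'\big)+\omega\cdot(\J_Fs\times s)+O\big(\mu(\D^2+\eta^2)\big).
$$
The two middle terms are not bounded by $\mu\D^2$. We show that they are time derivatives, up to harmless errors.

\medskip\noindent\textbf{3.} \emph{The weakly gyroscopic terms.}
We have $k'=\omega\times k$, hence $|k'|\leq\D$ and $k\times k'=\omega-(\omega\cdot k)k$. Since $s\cdot s'=0$,
$$
Cs'\cdot(\omega-s)-\J\omega\cdot s'=(C-A)\,s'\cdot(k\times k').
$$
Moreover
$$
s'\cdot(k\times k')=\frac d{dt}\big[(s'\times s)\cdot(k-s)\big]-(s''\times s)\cdot(k-s)+s'\cdot((k-s)\times k').
$$
By \eqref{slow}, the bracket is $O(\eta\D)$ and the last two terms are $O(\mu(\D^2+\eta^2))$.

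For the other term, let $N:=\J_F-(\J_Fk\cdot k)\Id$. The number $\J_Fk\cdot k$ is constant and $\J_F$ rotates with the shell. Therefore
$$
\omega\cdot(\J_Fs\times s)=\tfrac12\J_F's\cdot s=\frac d{dt}\big[\tfrac12Ns\cdot s\big]-Ns\cdot s' .
$$
By \eqref{JF}, $N=O(\eps)$ and $Nk=O(\eps^2)$, while $Nk\cdot k=0$. The bracket is thus $O(\eps\D)$, and $Ns\cdot s'=O(\mu(\eps\D+\eps^2))$.

\medskip
After integration in time, the two brackets contribute $O(\eta\D(t)+\eta\D(0))$. We absorb this by Young's inequality and \eqref{equiv}, and obtain \eqref{ME}. \qed

\subsection{Proof of Theorem~\ref{ThPH}}

Here $\varpi=0$, and $\Lw_t(V,s)=0$ because $(V,s)$ is admissible. Also $\nu\eps^2|b|^2\lesssim\mu\nu\eta$. As long as $|k-s|\leq1$, Proposition~\ref{ProME} and Gronwall's lemma give \eqref{main}.

If $\D(0)\geq1$, or if $|k-s|$ reaches the value $1$ before time $t$, then the right side of \eqref{main}, with $K\geq1$, is at least $\max(1,\D(0))$. In this case \eqref{main} follows from \eqref{crude} and $1+\delta t\leq\exp\int_0^t\mu$, after increasing $K$. \qed

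\subsection{Proof of Theorem~\ref{ThKelvin}}

We take $\varrho=1$, which is allowed since $h$ is zonal. Except in Step~3, $(s,f)$ is the solution of \eqref{PH} with $s(0)=f(0)=k(0)$. Then $\D(0)=\D_*(0)$, and Lemma~\ref{LemODE} gives
\begin{equation}\label{compare}
|\D-\D_*|\lesssim\delta/\eps\ \text{ on }[0,T/\delta],\qquad\int_0^{T/\delta}\mu\lesssim1 .
\end{equation}

\noindent\textbf{1.} \emph{Proof of (i).}
If $\delta\geq\eps$, the estimate follows from \eqref{crude}. Otherwise $\eta\leq2\eps$, and it follows from Theorem~\ref{ThPH} and \eqref{compare}.

\medskip\noindent\textbf{2.} \emph{Proof of (ii) when $\nu\leq\eps^{3/2}$.}
By \eqref{crude} we may assume, here and in Step~3, that $\delta\leq\eps^{3/2}$ and $\D_*(0)\leq1$. As in the proof of Theorem~\ref{ThPH}, it also suffices to prove the estimate as long as $|k-s|\leq1$.

We insert Lemma~\ref{LemKato} in \eqref{ME}, where $\varpi=0$. The viscous term of the lemma is absorbed by the left side, and Gronwall's lemma gives
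$$\D^2\lesssim\D(0)^2+\eps+\delta\eps^{-3/2}.$$
We conclude by \eqref{compare}, since $(\delta/\eps)^2\leq\delta\eps^{-3/2}$.

\medskip\noindent\textbf{3.} \emph{Proof of (ii) when $\nu\geq\eps^{3/2}$.}
We now use the slow pair $s(t)=f(t)=k_*(\delta t)$. Then $b=0$, $\mu=\delta$, $\D=\D_*$ and $V=s\times x$. In particular $(V,s)$ is admissible. By \eqref{rigid}, the defects are $\rho_s=Is'$ and $\rho_f=s'$. Since $u-V=v+(\omega-s)\times x$,
$$
\varpi=s'\cdot(I\Id-\J_F)(\omega-s)-\int v\cdot(s'\times x).
$$
By \eqref{JF} and \eqref{korn},
$$
\varpi\leq K\delta\eps\D+K\delta\|Du\|\leq K\delta(\D^2+\eps^2)+\nu\|Du\|^2+K\delta^2/\nu .
$$
Proposition~\ref{ProME} and Gronwall's lemma give $\D_*^2\lesssim\D_*(0)^2+\eta^2+\delta/\nu$ for $t\leq T/\delta$. This proves (ii).

\medskip\noindent\textbf{4.} \emph{Proof of (iii).}
By Theorem~\ref{ThPH} and \eqref{compare}, $k-s$ tends to $0$ uniformly on $[0,T/\delta]$. In the variable $\tau=\delta t$, the system \eqref{PH} depends on the parameters only through $\eps/\delta$. Hence $(s,f)(\tau/\delta)$ converges uniformly to the solution of
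$$
C\frac{dS}{d\tau}=\T(\tau,S)+\lambda\kappa I(S\cdot F)S\times F,\qquad\frac{dF}{d\tau}=-\lambda\kappa(S\cdot F)S\times F,
$$
with $S(0)=F(0)=k_0$. The initial velocity of $S$ is $\T(0,k_0)/C$, whereas that of $k_*$ is $\T(0,k_0)/(C+I)$. \qed

\appendix
\section{A lemma on Legendre polynomials}

We prove here the lower bound used in Lemma~\ref{LemRes}. Write $p_l:=P_l(1/2)$, so that \eqref{dl} reads
$$3(l+1)d_l=(3l+2)p_l+2p_{l-1}.$$
Since $p_1=1/2$ and $p_2=-1/8$, we have $d_2=0$.

\begin{Lemma}\label{LemLeg}
For all $l\geq1$,
$$|d_l|\geq\frac{|l-2|}{l+1}\,|p_l|\qquad\text{and}\qquad|p_l|\gtrsim\frac1l .$$
\end{Lemma}

\begin{proof}
The Mehler--Dirichlet formula \cite[Section 4.8]{Szego} can be written
$$
P_l(\cos\theta)=\frac1{i\pi}\int_{e^{-i\theta}}^{e^{i\theta}}\zeta^l\,(1-2\zeta\cos\theta+\zeta^2)^{-1/2}\,d\zeta,
$$
where the square root is holomorphic in the unit disc and equals $1$ at $0$. Integrating along the two radii, we obtain Stieltjes' formula
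$$
P_l(\cos\theta)=\frac2\pi\operatorname{Im}\int_0^1\frac{t^l\,e^{i(l+1)\theta}}{\sqrt{(1-t)(1-te^{2i\theta})}}\,dt .
$$
For $\theta=\pi/3$ this becomes
\begin{equation}\label{stieltjes}
p_l=\int_0^1t^l\,G(t)\sin\Big(\frac{(l+1)\pi}3+\vartheta(t)\Big)dt,
\end{equation}
where
$$
G(t):=\frac2\pi(1-t)^{-1/2}(1+t+t^2)^{-1/4},\qquad\vartheta(t):=\frac12\arctan\frac{\sqrt3\,t}{2+t} .
$$
The function $\vartheta$ increases from $0$ to $\pi/12$. For every $l$, the sine in \eqref{stieltjes} therefore has a constant sign on $(0,1)$. On $[1/2,1]$ its modulus is bounded below independently of $l$. This gives $|p_l|\gtrsim1/l$.

If $l\equiv0$ or $1$ modulo $3$, then \eqref{stieltjes} shows that $p_l$ and $p_{l-1}$ have the same sign. Hence $|d_l|\geq\frac{3l+2}{3l+3}|p_l|$, which is enough.

If $l+1=3j$, then \eqref{stieltjes} gives
$$
(-1)^j\,3(l+1)d_l=3(l-2)|p_l|+\int_0^1t^{l-2}\,\Theta(t)\,dt,
$$
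with
$$
\Theta(t):=t\,G(t)\Big[8t\sin\vartheta(t)-2\sin\Big(\frac\pi3-\vartheta(t)\Big)\Big].
$$
Taking $l=2$, we see that $\int_0^1\Theta=0$. The last bracket is increasing in $t$, so $\Theta$ changes sign exactly once, from negative to positive, at some $t_0\in(0,1)$. Thus
$$\int_0^1t^{l-2}\,\Theta\,dt=\int_0^1(t^{l-2}-t_0^{l-2})\,\Theta\,dt\geq0,$$
and $(l+1)|d_l|\geq(l-2)|p_l|$.
\end{proof}

\end{document}
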